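\documentclass[letterpaper,12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Hred}{H_{\mathrm{red}}}
\newenvironment{result}[1]
 {\par\medskip\noindent\textbf{Result #1.}\ \itshape}{\par\medskip}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\thispagestyle{empty}

\begin{center}
{\bf \LARGE Existence of the lapse function and unitarity\\[1ex]
of the nonprojectable Ho\v{r}ava theory}
\vspace*{15mm}

{\bf Abstract}
\begin{quotation}{\small\noindent
The known proof of unitarity of the nonprojectable Ho\v{r}ava theory under the BFV quantization assumes that the Hamiltonian constraint can be solved for the lapse function. We solve this constraint nonperturbatively, keeping all the higher-derivative terms. In $2+1$ dimensions we find four explicit inequalities on the coupling constants under which, on any closed surface and for arbitrary metric and momentum, the second-class constraints have exactly one solution, smooth and positive, with an invertible Dirac matrix. The inequalities are sharp: if one leaves the closure of the region they define, the Dirac matrix degenerates somewhere. In $3+1$ dimensions we prove existence, uniqueness and invertibility for an open set of complete $z=3$ potentials, for all momenta and all metrics obeying a prescribed curvature bound. The bound is removed by adjusting at most four couplings. For these theories the reduction of the path integral to its unitary form needs no assumption on the lapse. For asymptotically flat three-dimensional slices we give a necessary and sufficient condition for existence, which holds for all weak fields and fails for large momenta. On the plane, the assumption fails for arbitrarily weak fields.
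}
\end{quotation}
\end{center}

\newpage

\section{Introduction}

The quantization of the Ho\v{r}ava theory \cite{Horava} has progressed considerably in recent years. The theory has a preferred foliation, which allows a potential of order $2z$ in spatial derivatives while the kinetic term remains of second order. Its projectable version is renormalizable \cite{Barvinsky}. The nonprojectable version \cite{BPS}, where the lapse function $N$ depends on space, has second-class constraints. It has been quantized with the Batalin--Fradkin--Vilkovisky (BFV) method \cite{BFV} in Ref.~\cite{BD}. The cancellation of its irregular loops and a proof of renormalization were presented in Refs.~\cite{Cancel,Renorm}, and a Lagrangian path integral has been formulated in Ref.~\cite{Lagr}.

Unitarity was studied by Bellor\'{\i}n, B\'orquez and Droguett \cite{BBD}. They reduced the BFV path integral to an integral over the physical phase space with measure 1, under the assumption that the Hamiltonian constraint has a solution for $N$. They supported this assumption with the linearized equation and with the large-distance limit. The reduction also uses that the solution is unique and that the linearized constraint is invertible, and the same inverse enters the Dirac brackets and the BRST transformations. These properties are far from evident. The constraint is a nonlinear equation of order four in $2+1$ dimensions and of order six in $3+1$ dimensions, and there is no maximum principle to keep $N$ positive.

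To our knowledge, general nonperturbative results are available only for the $z=1$ truncation, where the constraint is a linear Schr\"odinger equation for $\sqrt N$. For closed slices, Donnelly and Jacobson \cite{DJ} identified the solution with the ground state. They also showed that, at any order $z$, one global combination of the constraints is of first class, and they carried out the corresponding reduction formally. For asymptotically flat slices, Bellor\'{\i}n, Restuccia and Sotomayor \cite{BRS} proved existence and uniqueness when the Schr\"odinger potential is nonnegative. The terms that make the theory renormalizable are outside the scope of these existence results.

Our first aim is to solve the constraint of the complete theory. We show that for suitable couplings the Hamiltonian is a concave functional of $N$, in a strong sense that also bounds $\ln N$. In $2+1$ dimensions this holds for every metric under the inequalities (\ref{region}), which we prove to be sharp for the invertibility of the Dirac matrix. In $3+1$ dimensions we construct an open set of potentials with this property for metrics of bounded curvature, and a family of codimension at most four for all metrics. From concavity we obtain existence, uniqueness, positivity and smoothness of the lapse on closed slices, with no smallness condition on the fields. On asymptotically flat slices we characterize the fields for which the solution exists. Our second aim is to apply these results to unitarity. The statements about the constraint are rigorous for smooth fields. The final manipulations of the functional integral are formal, as they are in Ref.~\cite{BBD}.

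Several of our tools come from other subjects. The convexity of $|\nabla N|^2/N$ is a classical way of proving uniqueness of ground states \cite{BBL}. Its higher-order analogs, and their convexity, are known in the theory of Fisher information \cite{LT,Bobkov}. Integral estimates were used to obtain positivity in fourth-order equations in Ref.~\cite{BF}, and the systematic use of integration by parts to prove inequalities of this kind was developed in Ref.~\cite{JM}.

\section{BFV quantization and the equation for the lapse}

We treat together the cases $d=z=2$ and $d=z=3$, where $d$ is the dimension of the connected spatial slice $\Sigma$. The fields $g_{ij},\pi^{ij}$ are smooth. The symbol $\int$ with no measure stands for $\int_\Sigma d^dx\sqrt g$, and $C$ denotes positive constants that may change from line to line. The primary Hamiltonian is
\begin{equation}
H_0=\int N\,(T+\mathcal V)\,,\qquad
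T=\frac{\pi^{ij}\pi_{ij}+\bar\sigma\pi^2}{g}\,,\qquad
\bar\sigma=\frac{\lambda}{1-d\lambda}\,,
\end{equation}
with $\lambda\neq 1/d$. The potential $\mathcal V$ is a parity-even scalar polynomial in $a_i=\partial_i\ln N$, the Ricci tensor and their covariant derivatives. Its weight is at most $2z$, where $a_i$ and $\nabla_i$ have weight one and $R_{ij}$ has weight two. The constraints are
\begin{equation}
\mathcal H_i=-2g_{ij}\nabla_k\pi^{kj}=0\,,\qquad P_N=0\,,\qquad
\theta_1\equiv N\frac{\delta H_0}{\delta N}\equiv\sqrt g\,N\,\mathcal C=0\,.
\end{equation}
Since $H_0$ is homogeneous of degree one in $N$, the scalar $\mathcal C$ is invariant under constant rescalings of $N$. Hence the symmetric operator $\mathcal L=-\delta\mathcal C/\delta N$ satisfies $\mathcal LN=0$.

We consider two kinds of slices. In the \emph{asymptotically flat} case $\Sigma=\mathbb R^3$, there is no cosmological constant, and
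\begin{equation}
\partial^m(g_{ij}-\delta_{ij})=O(r^{-1-m})\,,\qquad \pi^{ij}=O(r^{-2})\,,\qquad N\to1\,.
\label{falloff}
\end{equation}
The boundary condition excludes the rescalings. The second-class constraints are $P_N=0$ and $\Theta\equiv-\mathcal C=0$.

In the \emph{closed} case $\Sigma$ is compact and has no boundary. Here $N$ is a zero mode of $\delta\theta_1/\delta N$ wherever $\theta_1=0$, because of the invariance under reparametrizations of time. Following Ref.~\cite{DJ}, we fix this symmetry by $\langle N\rangle=1$, where $\langle\cdot\rangle$ is the spatial average. The second-class constraints are then $P_N=0$, $\langle N\rangle=1$ and $\mathcal C=\langle\mathcal C\rangle$. The last two are equivalent to the single equation
\begin{equation}
\Theta\equiv\langle\mathcal C\rangle-\mathcal C+\langle N\rangle-1=0\,.
\label{Theta}
\end{equation}
The remaining condition $\langle\mathcal C\rangle=0$ is of first class, like the global constraint of the projectable theory. By integrating against $1$ and $N$ we find
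\begin{equation}
\ker\frac{\delta\Theta}{\delta N}=\{\eta:\ \mathcal L\eta=0\,,\ \langle\eta\rangle=0\}\,.
\label{kernel}
\end{equation}

In both cases the Dirac matrix is invertible exactly when $\delta\Theta/\delta N$ is, since $\{P_N,P_N\}=0$. The BFV path integral \cite{BD,BBD}, with the measure of the second-class constraints \cite{Senjanovic}, is
\begin{align}
Z&=\int\mathcal DV\,\mathcal DN\,\mathcal DP_N\;\delta(P_N)\,\delta(\Theta)\det\frac{\delta\Theta}{\delta N}\;e^{iS}\,,
\label{Z}\\
S&=\int dt\Big[\int d^dx\big(\pi^{ij}\dot g_{ij}+P_N\dot N+\pi_i\dot N^i
+\bar{\mathcal P}_i\dot C^i+\mathcal P^i\dot{\bar C}_i\big)-H_0-\{\Psi,\Omega\}_{\mathrm D}\Big]\,.
\end{align}
Here $\mathcal DV$ is the canonical measure of $(g_{ij},\pi^{ij})$, $(N^i,\pi_i)$ and the two ghost pairs, $\Psi$ is the gauge fermion, and
$\Omega=\int d^dx\,(\mathcal H_iC^i+\pi_i\mathcal P^i-C^i\partial_iC^j\bar{\mathcal P}_j)$ is the BRST charge. In the asymptotically flat case the ADM surface term, which does not depend on $N$, is included in $H_0$.

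\section{Concavity of the Hamiltonian}

The dependence of $H_0$ on the lapse is best described with the tensors
\begin{equation}
b^{(j)}=\frac{\nabla^jN}{N}\,,\qquad b^{(1)}=a\,,\qquad b^{(2)}\equiv b\,,\qquad B\equiv\tr b\,,
\end{equation}
where $\nabla^j$ is the $j$th covariant derivative, without contractions. We write $\Delta$ for the covariant Laplacian. Since $\nabla b^{(j)}=b^{(j+1)}-a\otimes b^{(j)}$, the potential is a polynomial in the $b^{(j)}$. Its terms of degree zero and one give contributions to $H_0$ that are linear in $N$. If a term of degree two or more contains $b^{(j)}$ with $j>z$, its other factors have total weight less than $z$. We may then lower $j$ by using $Nb^{(j)}=\nabla(Nb^{(j-1)})$ and integrating by parts. This neither lowers the degree nor raises another factor above order $z$. Thus, up to total derivatives,
\begin{equation}
-H_0=\int UN+F[N]\,,\qquad F[N]=\int N\,P(b^{(1)},\dots,b^{(z)})\,,\qquad U=-\mathcal C|_{N=1}\,.
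\label{split}
\end{equation}
The monomials of $P$ have degree at least two and weight at most $2z$, and their coefficients are built from the metric. The momentum enters only through the term $-T$ of $U$.

For a monomial $b^{(j_1)}\cdots b^{(j_m)}$ of $P$ we have $\sum j_i/2z\le1\le m/2$. Hence there are exponents $p_i$ with
\begin{equation}
2\le p_i\le 2z/j_i\,,\qquad \textstyle\sum_i 1/p_i=1\,,
\label{exponents}
\end{equation}
and Young's inequality gives
\begin{equation}
|NP|\le C\,\Gamma(N)\,,\qquad
\Gamma(N)\equiv\sum_{j=1}^zN\left(|b^{(j)}|^2+|b^{(j)}|^{2z/j}\right).
\label{Gamma}
\end{equation}

Under $N\to N(1+\varepsilon\psi)$ we have, exactly,
\begin{equation}
b^{(j)}\to b^{(j)}+\frac{\varepsilon\,k^{(j)}}{1+\varepsilon\psi}\,,\qquad
k^{(j)}\equiv\frac{\nabla^j(N\psi)-\psi\nabla^jN}{N}\,.
\end{equation}
With $w=\nabla\psi$, $h=\nabla^2\psi$ and $t=\nabla^3\psi$, the first three of these tensors are
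\begin{gather}
k^{(1)}=w\,,\qquad k^{(2)}_{ij}\equiv k_{ij}=h_{ij}+a_iw_j+a_jw_i\,,\qquad k^{(3)}=t+s\,,
\label{k}\\
s_{ijk}\equiv a_ih_{jk}+a_jh_{ik}+a_kh_{ij}+w_ib_{jk}+w_jb_{ik}+w_kb_{ij}\,.
\label{s}
\end{gather}
In the Taylor expansion of $(1+\varepsilon\psi)P$, the terms with $P$ and its first derivative are exactly linear in $\varepsilon$. The coefficient of $\varepsilon^2$ in $F[N(1+\varepsilon\psi)]$ is therefore
\begin{equation}
Q(\psi)=\frac12\int N\sum_{i,j}\frac{\partial^2P}{\partial b^{(i)}\partial b^{(j)}}\big(k^{(i)},k^{(j)}\big)
=\frac12\int N\psi\,\mathcal L(N\psi)\,.
\label{Q}
\end{equation}
We compare $F$ with the model functional
\begin{equation}
G[N]=\int N\left(|a|^2+|a|^{2z}+|b^{(z)}|^2\right),
\end{equation}
for which formula (\ref{Q}) gives
\begin{equation}
Q_G(\psi)=\int N\left(|w|^2+z|a|^{2z-2}|w|^2+2z(z-1)|a|^{2z-4}(a\cdot w)^2+|k^{(z)}|^2\right).
\label{QG}
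\end{equation}
We say that the Hamiltonian is \emph{strongly concave} at the metric $g_{ij}$ if there is $\kappa>0$ such that
\begin{equation}
Q(\psi)\ge\kappa\,Q_G(\psi)\qquad\text{for all smooth }N>0\text{ and all }\psi\in C_c^\infty(\Sigma)\,.
\label{concave}
\end{equation}
This condition does not involve $\pi^{ij}$. In the next two sections we find couplings for which it holds.

\section{The $2+1$ theory}

The complete $z=2$ potential \cite{SVW}, in the notation of Ref.~\cite{BBD}, is
\begin{equation}
\begin{split}
\mathcal V={}&-\beta R-\alpha a^2+\alpha_1R^2+\alpha_2a^4+\alpha_3Ra^2+\alpha_4a^2\nabla_ia^i\\
&+\alpha_5R\nabla_ia^i+\alpha_6\nabla_ia_j\nabla^ia^j+\alpha_7(\nabla_ia^i)^2\,.
\end{split}
\end{equation}
The scalar mode has positive kinetic energy when $\sigma\equiv(1-\lambda)/(1-2\lambda)>0$, and its stability then requires $\alpha>0$ \cite{SVW}. We assume $\alpha>0$ in this section.

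We denote contractions by juxtaposition, as in $aba=a^ib_{ij}a^j$. We substitute $\nabla a=b-a\otimes a$ and eliminate the terms $aba$ and $Ra^2$ with the identities
\begin{align}
\nabla_i(Na^2a^i)&=N\left(a^2B+2\,aba-2a^4\right),\\
\nabla_i\big(NBa^i-Nb^{ij}a_j\big)&=N\left(B^2-|b|^2-\tfrac12Ra^2-a^2B+aba\right).
\end{align}
The second one uses $R_{ij}=\frac12Rg_{ij}$. We obtain the form (\ref{split}) with
\begin{equation}
U=\beta R-\alpha_1R^2-\alpha_5\Delta R-T\,,\qquad
P=\alpha a^2+c_1|b|^2+c_2B^2+c_3a^2B+c_4a^4\,,
\end{equation}
where $\gamma\equiv\alpha_3-\alpha_5$ and
\begin{equation}
\begin{array}{ll}
c_1=2\gamma-\alpha_6\,,\qquad & c_3=3\gamma-\alpha_4-\alpha_6+2\alpha_7\,,\\[1ex]
c_2=-2\gamma-\alpha_7\,,\qquad & c_4=-2\gamma-\alpha_2+\alpha_4+\alpha_6-\alpha_7\,.
\end{array}
\label{cs}
\end{equation}
The curvature has disappeared from $P$. For this reason no restriction on the metric will arise.

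In (\ref{Q}), the term $a^2B$ contributes $\int N[B|w|^2+2(a\cdot w)\tr k]$. An integration by parts gives
\begin{equation}
\int NB|w|^2=-2\int N\,ahw=-2\int N\left[akw-a^2|w|^2-(a\cdot w)^2\right].
\end{equation}
Hence $Q=\alpha Q_2+Q_4$, where $Q_2=\int N|w|^2$, $Q_4=\int Nq$, and
\begin{equation}
\begin{split}
q={}&c_1|k|^2+c_2(\tr k)^2+2c_3\left[(a\cdot w)\tr k-akw+a^2|w|^2+(a\cdot w)^2\right]\\
&+c_4\left[2a^2|w|^2+4(a\cdot w)^2\right].
\end{split}
\end{equation}
At each point we take an orthonormal frame with $w=|w|e_1$ and define $v_+=(k_{11},k_{22},a_1|w|)$ and $v_-=(k_{12},a_2|w|)$. Then $q=v_+^TM_+v_++v_-^TM_-v_-$, with
\begin{equation}
M_+=\begin{pmatrix}c_1+c_2&c_2&0\\ c_2&c_1+c_2&c_3\\ 0&c_3&4c_3+6c_4\end{pmatrix},\qquad
M_-=\begin{pmatrix}2c_1&-c_3\\ -c_3&2c_3+2c_4\end{pmatrix}.
\end{equation}
Both matrices are positive definite if and only if
\begin{equation}
\boxed{\begin{gathered}
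c_1>0\,,\qquad c_1+2c_2>0\,,\qquad 4c_1(c_3+c_4)>c_3^2\,,\\
2c_1(c_1+2c_2)(2c_3+3c_4)>(c_1+c_2)\,c_3^2\,.
\end{gathered}}
\label{region}
\end{equation}
In this case $q\ge C^{-1}(|k|^2+a^2|w|^2)$, and (\ref{concave}) holds for every metric. The region (\ref{region}) is open and convex. It contains the points $\alpha_2<0$, $\alpha_3=\alpha_5$, $\alpha_4=-\alpha_6>0$, $\alpha_7=0$. Thus, its only restriction on the quadratic action around flat space is $\alpha_6+\alpha_7<0$.

We now examine whether these inequalities are necessary. Let $\Sigma$ be closed and assume, as in Ref.~\cite{BBD}, that $\alpha_6+\alpha_7=-(c_1+c_2)\ne0$. Then $\mathcal L$ is elliptic and $\delta\Theta/\delta N$ has index zero. If $M_\pm$ are positive semidefinite, $Q\geq\alpha Q_2$ vanishes only for constant $\psi$. By (\ref{kernel}), $\delta\Theta/\delta N$ is invertible. Suppose instead that one of the matrices has a negative eigenvalue. We construct a degenerate point in three steps.

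First we make $Q_4$ negative. In a coordinate square we set
\begin{equation}
\psi=x\,,\qquad ds^2=e^{2u}dx^2+e^{2v}dy^2\,,\qquad (u,v,\ln N)=(u_0,v_0,\phi_0)\,\xi(x,y)\,,
\end{equation}
where $u_0,v_0,\phi_0$ are constants and $\xi$ has compact support in the square. Outside the square we use fixed smooth extensions. From $h_{ij}=-\Gamma^x_{ij}$ we get
\begin{equation}
v_+=e^{-2u}\,\partial_x\xi\;(2\phi_0-u_0,\ v_0,\ \phi_0)\,,\qquad
v_-=e^{-u-v}\,\partial_y\xi\;(\phi_0-u_0,\ \phi_0)\,.
\end{equation}
If $M_+$ has a negative direction, we align $v_+$ with it and take $\xi=\zeta\sin(mx)$, with $\zeta$ a fixed bump function. Then $Q_4\le C-m^2/C$, which is negative for large $m$. For $M_-$ we use $\xi=\zeta\sin(my)$. A constant rescaling sets $\langle N\rangle=1$.

Next we produce a zero mode. After integrating by parts, $Q_4$ equals $(c_1+c_2)\int N|h|^2$ plus terms with at least one factor $w$. Hence, for the appropriate sign and large $C$, the form $\pm Q_4+CQ_2$ defines a norm equivalent to that of $H^2(\Sigma)/\mathbb R$. With respect to it, $Q_2$ is compact and positive definite. By the spectral theorem there is a basis that diagonalizes both forms. Since $Q_4$ takes a negative value, some nonconstant element of the basis satisfies $Q_4(\psi,\cdot)=-\mu\,Q_2(\psi,\cdot)$ with $\mu>0$. It is smooth by elliptic regularity. Under the constant rescaling $g_{ij}\to(\mu/\alpha)g_{ij}$ the form $Q$ becomes $\alpha(Q_2+Q_4/\mu)$, so that $\mathcal L(N\psi)=0$. By adding a constant to $\psi$ we get a nonzero element of (\ref{kernel}).

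Finally we choose the momentum so that $\Theta=0$. Let $\mathcal C_0=\mathcal C|_{\pi=0}$, let $\mathbb L$ be the conformal Killing operator, and put
\begin{equation}
\pi^{ij}=\sqrt g\left(\rho\,g^{ij}+(\mathbb LY)^{ij}\right),\qquad
\rho=\Big[\varepsilon^{-2}-\tfrac12(1-2\lambda)\big(\mathcal C_0+|\mathbb LY|^2\big)\Big]^{1/2},
\end{equation}
with $\varepsilon>0$ small. Since $T=2\rho^2/(1-2\lambda)+|\mathbb LY|^2$, the function $\mathcal C=\mathcal C_0+T$ is constant for any vector field $Y$, in particular for $Y=0$. If $\Sigma$ has genus at least two, we can use $Y$ to solve also the momentum constraint, in the manner of York \cite{York}. This constraint reads $\nabla_j(\mathbb LY)^{ij}+\nabla^i(\rho-\varepsilon^{-1})=0$. The second term extends smoothly to $\varepsilon=0$, where it vanishes. The first term is an isomorphism $C^{2,1/2}\to C^{0,1/2}$, because there are no conformal Killing vectors. The implicit function theorem gives a solution for small $\varepsilon$, and it is smooth since the equation is elliptic. In summary:

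\begin{result}{1}
Let $d=2$ and $\alpha>0$. Under the inequalities (\ref{region}) the Hamiltonian is strongly concave at every metric. If $\Sigma$ is closed and $\alpha_6+\alpha_7\ne0$, the Dirac matrix is invertible at all points of the second-class surface $P_N=\Theta=0$ if and only if $M_+$ and $M_-$ are positive semidefinite. For genus at least two, this equivalence remains true when $\mathcal H_i=0$ is also imposed.
\end{result}

\noindent
The semidefinite couplings form the closure of the region (\ref{region}). The global first-class constraint $\langle\mathcal C\rangle=0$ is not imposed in this statement, as it is not imposed in (\ref{Z}). Result 1 determines when the absence of extra zero modes, which was expected for generic couplings in Ref.~\cite{DJ}, holds on the whole second-class surface.

\section{The $3+1$ theory}

The $z=3$ potential has too many terms for a direct analysis. Moreover, the second variation (\ref{QG}) of the model functional does not control $|a||h|$ and $|b||w|$ separately, and these products appear in the second variation of other terms of weight six. We look for a potential that controls all of them. In units where the scale of the higher-order terms is one, we define
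\begin{equation}
\mathcal N(\psi)=\int N\left[|t|^2+(1+a^2)|h|^2+\left(1+a^4+|b|^2+|\Ric|^2\right)|w|^2\right].
\end{equation}
By (\ref{k}), $Q_G\le C\mathcal N$. All constants in this section are independent of $g_{ij}$, $N$ and $\psi$.

We first bound the second variation of an arbitrary term of weight six. By (\ref{Q}), it is a sum of integrals $\int N\,\nabla^i\psi\,\nabla^j\psi\,M$, with $i\ge j\ge1$ and all indices contracted. The factor $M$ is a product of tensors $b^{(l)}$ and $\nabla^l\Ric$ of weight $6-i-j\le4$. We denote such an integral by $(i,j;M)$. A factor of $M$ of weight three or four is accompanied by at most one $a$, and it is removed by at most two integrations by parts. Then $M$ contains only $a$, $b$ and $\Ric$. Further integrations by parts give
\begin{equation}
\begin{array}{ll}
(5,1;1)\to(4,2;1),\,(4,1;a)\,,\quad & (4,2;1)\to(3,3;1),\,(3,2;a)\,,\\[1ex]
(4,1;a)\to(3,2;a),\,(3,1;b)\,,\quad & (2,2;b)\to(3,2;a)\,.
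\end{array}
\end{equation}
Except for $(2,2;\Ric)$, every remaining integrand is a product of two of the tensors $t$, $a\otimes h$, $b\otimes w$, $a\otimes a\otimes w$ and $\Ric\otimes w$. At weight four we reduce $(3,1;1)$ to $(2,2;1)$ and $(2,1;a)$, after which all terms are bounded by $\mathcal N$. At weight two there is only $(1,1;1)$. Therefore, each term of the potential satisfies
\begin{equation}
\Big|\,Q-\int N\Big(r_1R|h|^2+r_2R(\tr h)^2+r_3R^{ij}h_{ij}\tr h+r_4R^{ij}h_{ik}h_j{}^k\Big)\Big|\le C\mathcal N
\label{upper}
\end{equation}
for some constants $r_1,\dots,r_4$.

Now we consider the potential
\begin{align}
-\mathcal V_*&=\alpha a^2+|b|^2+|b^{(3)}|^2+a^6+|\Ric|^2a^2+\epsilon\,P_6-\mathcal V_{\mathrm{lin}}\,,
\label{Vstar}\\
P_6&=2\tr(b^3)+3B|b|^2+2B^3+a^2|b|^2\,,
\end{align}
with $\alpha>0$ and $\epsilon>0$ small. Here $\mathcal V_{\mathrm{lin}}$ is any potential such that $N\mathcal V_{\mathrm{lin}}$ is linear in $N$. It includes $RB$, $B\Delta R$ and all the pure-curvature terms, and it does not contribute to $Q$. The unit coefficients in (\ref{Vstar}) can be replaced by any positive numbers. We are going to show that $Q\ge\mathcal N/C$ for $\mathcal V_*$.

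Let $\varrho=|k^{(3)}|+a^2|w|$ and $\Lambda=|a||h|+|b||w|$. We write $f_1\simeq f_2$ when $|\int N(f_1-f_2)|\le C\int N\varrho(\varrho+\Lambda)$. With this relation we may replace $t$ by $-s$, and we may drop any product of $a\otimes a\otimes w$ with $t$, $a\otimes h$, $b\otimes w$ or itself. The scalars that we need are
\begin{gather}
y_1=a^2|h|^2,\qquad y_2=a^2(\tr h)^2,\qquad y_3=|ha|^2,\qquad y_4=(aha)\tr h\,,\nonumber\\
m_1=(a\cdot w)\tr(bh)\,,\qquad m_2=(a\cdot w)B\tr h\,,\qquad m_3=abhw\,,\\
m_4=ahbw\,,\qquad m_5=(abw)\tr h\,,\qquad m_6=(ahw)B\,.\nonumber
\end{gather}
The identity $\int\nabla_i(NV^i)=0$, for six choices of the vector $V$, gives
\begin{equation}
\begin{array}{ll@{\qquad}ll}
V=a^2\,hw: & y_1+2m_3\simeq0\,, & V=(a\cdot w)\,ha: & m_1+m_4+y_3\simeq0\,,\\[1ex]
V=(aha)\,w: & y_4+2m_4\simeq0\,, & V=(a\cdot w)(\tr h)\,a: & m_2+m_5+y_4\simeq0\,,\\[1ex]
V=a^2(\tr h)\,w: & y_2+2m_5\simeq0\,, & V=(ahw)\,a: & m_6+m_3+y_3\simeq0\,.
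\end{array}
\label{null}
\end{equation}
These relations determine all the $m_i$ in terms of the $y_i$. For the three contractions of (\ref{s}) with $a\otimes h$ we obtain
\begin{equation}
\begin{split}
T_1&\equiv a^is_{ijk}h^{jk}=y_1+2y_3+m_1+2m_3\simeq y_3+\tfrac12y_4\,,\\
T_2&\equiv (ha)^js_{jk}{}^k=y_4+2y_3+m_6+2m_4\simeq y_3+\tfrac12y_1\,,\\
T_3&\equiv (\tr h)\,a^js_{jk}{}^k=y_2+2y_4+m_2+2m_5\simeq y_4+\tfrac12y_2\,.
\end{split}
\end{equation}
By using $Nb_{ij}=\nabla_i(Na_j)$ and integrating by parts,
\begin{equation}
\begin{array}{ll}
\tr(bh^2)\simeq T_1+T_2\,,\qquad & B|h|^2\simeq2T_1\,,\\[1ex]
\tr h\,\tr(bh)\simeq T_2+T_3\,,\qquad & B(\tr h)^2\simeq2T_3\,.
\end{array}
\end{equation}
We have not commuted covariant derivatives at any step, so no curvature has appeared. The integrand of (\ref{Q}) for $P_6$ is $N$ times
\begin{equation}
\begin{split}
q_6={}&6\tr(bk^2)+3B|k|^2+6\tr k\,\tr(bk)+6B(\tr k)^2\\
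&+|b|^2|w|^2+4(a\cdot w)\tr(bk)+a^2|k|^2\,.
\end{split}
\end{equation}
Its terms reduce as follows:
\begin{equation}
\begin{split}
\tr(bk^2)&\simeq T_1+T_2+2m_3+2m_4\simeq-\tfrac12y_1+2y_3-\tfrac12y_4\,,\\
B|k|^2&\simeq2T_1+4m_6\simeq2y_1-2y_3+y_4\,,\\
\tr k\,\tr(bk)&\simeq T_2+T_3+2m_1+2m_5\simeq\tfrac12y_1-\tfrac12y_2-y_3+2y_4\,,\\
B(\tr k)^2&\simeq2T_3+4m_2\simeq3y_2-2y_4\,,\\
4(a\cdot w)\tr(bk)+a^2|k|^2&\simeq4m_1+y_1\simeq y_1-4y_3+2y_4\,.
\end{split}
\end{equation}
The first four terms of $q_6$ add up to $6y_1+15y_2$. Since $y_3\le y_1$ and $2|y_4|\le y_1+y_2$,
\begin{equation}
q_6\simeq|b|^2|w|^2+7y_1+15y_2-4y_3+2y_4\ \ge\ |b|^2|w|^2+2y_1\ \ge\ \tfrac12\Lambda^2\,.
\end{equation}
Hence $\int Nq_6\ge\int N(\frac14\Lambda^2-C_0\varrho^2)$ for a numerical constant $C_0$. The other terms of (\ref{Vstar}) contribute at least $\int N(\frac12\varrho^2+|k|^2+\alpha|w|^2+|\Ric|^2|w|^2)$. For $\epsilon\le1/4C_0$ we get
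\begin{equation}
Q\ge\int N\left(\tfrac14\varrho^2+\tfrac{\epsilon}4\Lambda^2+|k|^2+\alpha|w|^2+|\Ric|^2|w|^2\right)\ge c_*\,\mathcal N\,,\qquad c_*>0\,,
\label{lower}
\end{equation}
where we have used $|t|\le\varrho+3\Lambda$ and $|h|\le|k|+|w|+\varrho$.

Let us add to $\mathcal V_*$ an arbitrary potential whose couplings are bounded by $\nu$. For $|\Ric|\le K$, Eqs.~(\ref{upper}) and (\ref{lower}) give $Q\ge[c_*-C\nu(1+K)]\mathcal N$. The dependence on $K$ comes only from the constants $r_1,\dots,r_4$. They can be set to zero by adjusting the couplings of the four terms
\begin{equation}
R|b|^2\,,\qquad RB^2\,,\qquad R^{ij}b_{ij}B\,,\qquad R^{ij}b_{ik}b_j{}^k\,,
\label{four}
\end{equation}
since, by (\ref{k}), their second variations equal the four terms displayed in (\ref{upper}) up to $C\mathcal N$. We have proved:

\begin{result}{2}
Let $d=3$. For every $K<\infty$ there is a neighborhood of $\mathcal V_*$, open in the space of all $z=3$ potentials, on which the Hamiltonian is strongly concave at every metric with $|\Ric|\le K$, with a uniform $\kappa$. There is also an affine subspace through $\mathcal V_*$, of codimension at most four, in which all potentials near $\mathcal V_*$ have this property at every metric.
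\end{result}

\section{Solution for the lapse function}

In this section we fix $g_{ij}$ and $\pi^{ij}$ and assume (\ref{concave}). We use the norm
\begin{equation}
\|n\|^2=\int\left(|\nabla n|^2+|\nabla^zn|^2\right).
\end{equation}
In the closed case, $\mathcal X$ is the space of functions of the Sobolev space $H^z(\Sigma)$ with zero average. In the asymptotically flat case, $\mathcal X$ is the completion of $C_c^\infty$ in this norm. By the Sobolev inequalities, $\|n\|$ controls $\sup|n|$ and the norms $\|\nabla^jn\|_p$ for $1\le j\le z$ and $2\le p\le2z/j$. For $d=3$ it also controls $\|n\|_6$, $\|\nabla n\|_\infty$ and $\|\nabla^2n\|_6$. The admissible lapse functions form the open convex set
\begin{equation}
\mathcal O=\{N=1+n:\ n\in\mathcal X\,,\ \inf N>0\}\,.
\end{equation}
On $\mathbb R^3$ it includes the positive functions with the standard decay $\partial^m(N-1)=O(r^{-1-m})$. H\"older's inequality with the exponents (\ref{exponents}) shows that $F$ and $G$ are smooth functionals on $\mathcal O$. The linear functional $\ell(n)=\int Un$ is continuous on $\mathcal X$; on $\mathbb R^3$ this follows from $U=O(r^{-3})\in L^{6/5}$. In both cases, the weak form of $\Theta=0$ is the equation
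\begin{equation}
DF[N]+\tau\,\ell=0\quad\text{in }\mathcal X^*
\label{path}
\end{equation}
at $\tau=1$. We solve it by continuation from $\tau=0$, where the solution is $N=1$.

We start with the estimate that keeps $N$ positive. By density, (\ref{concave}) implies that $F-\kappa G$ is convex on $\mathcal O$. This functional and its derivative vanish at $N=1$. Hence it is nonnegative, and so is its derivative at $N$ in the direction $N-1$. A direct computation gives
\begin{equation}
DG[N](N-1)=\int\left[(N+1)\left(|a|^2+|b^{(z)}|^2\right)+(N+2z-1)|a|^{2z}\right].
\end{equation}
Therefore
\begin{equation}
F\ge\kappa G\,,\qquad
DF[N](N-1)\ge\kappa\,I[N]\,,\qquad I[N]\equiv\int\left(|a|^2+|a|^{2z}+|b^{(z)}|^2\right).
\label{key}
\end{equation}
The essential feature of $I$ is that it has no factor $N$, so it does not lose strength where the lapse is small.

We claim that a bound $I[N]\le M$ implies
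\begin{equation}
C^{-1}\le N\le C\,,\qquad\|N-1\|\le C\,,\qquad D^2F[N](\eta,\eta)\ge C^{-1}\|\eta\|^2\quad(\eta\in\mathcal X)\,,
\label{bounds}
\end{equation}
where $C$ depends on $N$ only through $M$. Indeed, $\nabla\ln N$ is bounded in $L^{2z}$, and $2z>d$. In the closed case Morrey's inequality bounds the oscillation of $\ln N$, and $\ln N$ vanishes at some point because $\langle N\rangle=1$. On $\mathbb R^3$ we have $\|\ln N\|_6\le C\|a\|_2$, so $\ln N$ is bounded in $W^{1,6}\subset L^\infty$. This proves the first bound. The second one follows from $\nabla^jN=Nb^{(j)}$.

For the third bound we put $\psi=\eta/N$, so that $D^2F[N](\eta,\eta)=2Q(\psi)\ge2\kappa Q_G(\psi)$. For $z=2$, Eqs.~(\ref{k}) and (\ref{QG}) give $\|\psi\|^2\le CQ_G$ directly. For $z=3$ the same inequality follows from
\begin{equation}
\begin{gathered}
\|t\|_2\le\|k^{(3)}\|_2+3\|a\|_\infty\|h\|_2+3\|b\|_6\|w\|_3\,,\\
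\|h\|_2+\|w\|_3\le\varepsilon\|t\|_2+C_\varepsilon\|w\|_2\,,
\end{gathered}
\end{equation}
where the second line is the standard interpolation inequality. We also have $\sup|\psi|\le C\|\psi\|$; in the closed case we use here that $\psi$ vanishes somewhere, since $\int N\psi=0$. The Leibniz rule then gives $\|\eta\|\le C\|\psi\|$, which completes the proof of (\ref{bounds}).

Every $N\in\mathcal O$ has finite $I[N]$. Hence $F$ is strictly convex and, by the Lax--Milgram theorem, $D^2F[N]:\mathcal X\to\mathcal X^*$ is an isomorphism at every point. Equation (\ref{path}) has thus at most one solution $N_\tau$, which is the minimum of $F[N]+\tau\ell(N-1)$. By the implicit function theorem, the set of $\tau\in\mathbb R$ for which $N_\tau$ exists is open, and $D^2F[N_\tau]\,dN_\tau/d\tau=-\ell$. Suppose that there is $M\geq0$ such that
\begin{equation}
-\ell(N_\tau-1)\le M\qquad\text{for all }\tau\in[0,1]\text{ for which }N_\tau\text{ exists}\,.
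\label{apriori}
\end{equation}
Then (\ref{path}) and (\ref{key}) give $I[N_\tau]\le M/\kappa$. By (\ref{bounds}), $\|dN_\tau/d\tau\|\le C$ and $N_\tau\ge1/C$. If the solution exists on $[0,\tau_*)$ with $\tau_*\le1$, it therefore converges in $\mathcal O$ as $\tau\to\tau_*$, and it continues beyond $\tau_*$. Thus, (\ref{apriori}) implies the existence of the weak solution $\hat N\equiv N_1$.

Next we show that $\phi=\ln\hat N$ is smooth. The derivative of $F$ is
\begin{equation}
DF[N]\eta=\int\Big[\eta\Big(P-\sum_jb^{(j)}\cdot\frac{\partial P}{\partial b^{(j)}}\Big)
+\sum_j\nabla^j\eta\cdot\frac{\partial P}{\partial b^{(j)}}\Big]\,.
\end{equation}
By counting weights, $\partial P/\partial b^{(z)}=A\nabla^z\phi$ plus a polynomial of weight at most $z$ in lower derivatives of $\phi$, where $A$ is built from $g_{ij}$ alone. We let one derivative act on this polynomial. The equation becomes
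\begin{equation}
\operatorname{div}^z(A\nabla^z\phi)=\sum_{j=0}^{z-1}\operatorname{div}^jS_j\,,
\label{semilinear}
\end{equation}
where $S_j$ is a polynomial in $\nabla\phi,\dots,\nabla^z\phi$ with smooth coefficients and weight at most $2z-j$. The linear operator on the left is elliptic, as we see by applying (\ref{concave}) with $N=1$ to a rapidly oscillating $\psi$. We use the interior regularity theorem: an elliptic operator of order $2z$ with smooth coefficients gains $2z$ derivatives in the local spaces $W^{m,p}$, $m\in\mathbb Z$, $1<p<\infty$, and in the H\"older--Zygmund spaces \cite{Taylor}. We start from $\phi\in H^z$ locally.

For $d=2$ we have $S_1\in L^p$ and $S_0\in L^1\subset W^{-1,p}$ for $1<p<2$, so $\phi\in W^{3,p}$. Then $S_0,S_1\in L^p$ for all $p<\infty$, and $\phi\in W^{3,4}\subset C^{2,1/2}$. For $d=3$ we have $S_2\in L^2$, $S_1\in L^{3/2}\subset H^{-1}$ and $S_0\in L^1\subset H^{-2}$, so $\phi\in H^4$. Then $S_2,S_1\in L^6$ and $S_0\in L^3\subset W^{-1,6}$, so $\phi\in W^{4,6}\subset C^{3,1/2}$. In both cases, if $\phi\in C^{m,1/2}$ with $m\ge z$, then $S_j\in C^{m-z,1/2}$ and (\ref{semilinear}) gives $\phi\in C^{m+1,1/2}$. Hence $\phi$ is smooth.

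It remains to verify (\ref{apriori}). In the closed case it is automatic: from $N>0$ and $\langle N\rangle=1$ we get $|\ell(N-1)|\le2\,\mathrm{Vol}(\Sigma)\sup|U|$. With respect to the splitting of functions into constants and functions of zero average, $\delta\Theta/\delta N$ is triangular, with diagonal blocks $1$ and $D^2F$. It is therefore invertible and has positive spectrum. The implicit function theorem, applied to $\Theta$ as a map of $(g_{ij},\pi^{ij},N)\in C^{2z}\times C^{2z}\times H^z$ into $H^{-z}$, shows that $\hat N$ depends smoothly on the data. We conclude:

\begin{result}{3}
Let $\Sigma$ be closed and let the Hamiltonian be strongly concave at $g_{ij}$. For every $\pi^{ij}$, the constraint $\Theta=0$ has exactly one positive solution $\hat N$. It is smooth, it depends smoothly on the data, and it is the maximum of $H_0$ among the positive functions with $\langle N\rangle=1$. The operator $\delta\Theta/\delta N$ is invertible, with positive spectrum. The full constraint $\theta_1=0$ has a positive solution if and only if $H_0[\hat N]=0$, and then its positive solutions are the constant multiples of $\hat N$.
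\end{result}

\noindent
The last sentence follows from the homogeneity of $H_0$, which gives $H_0[\hat N]=\int\hat N\mathcal C=\langle\mathcal C\rangle\,\mathrm{Vol}(\Sigma)$.

\section{Noncompact slices}

On $\mathbb R^3$ the bound (\ref{apriori}) is not automatic. We show that the exact condition for existence is
\begin{equation}
\inf_{N\in\mathcal O}\big\{F[N]+(1+\delta)\,\ell(N-1)\big\}>-\infty\qquad\text{for some }\delta>0\,.
\label{criterion}
\end{equation}
It says that the Hamiltonian remains bounded from above in $N$ when the source $U$ is slightly amplified. If $N_1$ exists, then $N_{1+\delta}$ exists for small $\delta$ and attains the infimum. Conversely, let the infimum be $-M$. Since $N_\tau$ is a minimum, $F[N_\tau]+\tau\ell(N_\tau-1)\le0$. Subtraction gives $(1+\delta-\tau)\,\ell(N_\tau-1)\ge-M$, so (\ref{apriori}) holds with the constant $M/\delta$.

There is a simple sufficient condition for (\ref{criterion}). Let $u=\sqrt N-1$, let $U_-$ be the negative part of $U$, and let $S_g$ be the Sobolev constant of the metric, $S_g\|u\|_6^2\le\|\nabla u\|_2^2$. We have $F\ge\kappa G\ge4\kappa\|\nabla u\|_2^2$ and $N-1=u^2+2u$. Hence
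\begin{equation}
F+(1+\delta)\,\ell\ge\left[4\kappa S_g-(1+\delta)\|U_-\|_{3/2}\right]\|u\|_6^2-2(1+\delta)\|U\|_{6/5}\|u\|_6\,,
\end{equation}
and (\ref{criterion}) holds whenever
\begin{equation}
\|U_-\|_{3/2}<4\kappa S_g\,.
\label{weak}
\end{equation}
This covers all data that are sufficiently close to the Minkowski vacuum in the weighted norms of (\ref{falloff}). It also covers data of any size with $U\ge0$, which is the extension to the complete theory of the condition of Ref.~\cite{BRS}.

Some restriction on the data is unavoidable. To see this, let $d=2$ or $3$ and suppose that $\mathcal C=0$ has a smooth positive solution $N$, with any behavior at infinity. Take $\eta=\zeta^{2z}$, where $0\le\zeta\le1$ is smooth and supported in a ball $D$, and let $F_D$ be the integral $F$ restricted to $D$. The function $\tau\mapsto F_D[N+\tau\eta]+\tau\int U\eta$ is convex for $\tau\ge0$ and stationary at $\tau=0$, so it is bounded from below. The density $\Gamma$ of (\ref{Gamma}) is a convex function of $N$ and its derivatives, homogeneous of degree one. Hence $\Gamma(N+\tau\eta)\le\Gamma(N)+\tau\Gamma(\eta)$, where $\Gamma(\eta)$ is bounded and is defined as zero where $\zeta=0$. By dividing by $\tau$ and letting $\tau\to\infty$, we obtain the necessary condition
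\begin{equation}
-\int U\eta\le C\int\Gamma(\eta)\,,
\label{obstruction}
\end{equation}
with $C$ independent of $\pi^{ij}$ and $\zeta$. For the flat metric on $\mathbb R^3$ and a nonzero transverse-traceless momentum, $-U=\pi^{ij}\pi_{ij}$. Condition (\ref{obstruction}) is violated when this momentum is multiplied by a large constant.

On the plane the obstruction has no threshold. We take the flat metric and
\begin{equation}
\pi^{ij}=\delta^{ij}\Delta f-\partial^i\partial^jf\,,\qquad 0\neq f\in C_c^\infty(\mathbb R^2)\,,
\label{airy}
\end{equation}
which solves the momentum constraint. Then $-\int U=\int T=\sigma\int(\Delta f)^2$. Let $\zeta=\vartheta(\ln r/\ln L)$, where $\vartheta=1$ on $(-\infty,1]$ and $\vartheta=0$ on $[2,\infty)$. For large $L$,
\begin{equation}
\int\Gamma(\zeta^4)\le C\int\left(|\nabla\zeta|^2+|\nabla\zeta|^4+|\nabla^2\zeta|^2\right)\le\frac{C}{\ln L}\,.
\end{equation}
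For $\sigma>0$ this contradicts (\ref{obstruction}) as $L\to\infty$. We collect these facts:

\begin{result}{4}
Let the data on $\mathbb R^3$ be asymptotically flat, and let the Hamiltonian be strongly concave at $g_{ij}$. The constraint $\theta_1=0$ has a solution in $\mathcal O$ if and only if (\ref{criterion}) holds. The solution is then smooth and unique in $\mathcal O$, and $\delta\Theta/\delta N:\mathcal X\to\mathcal X^*$ is a positive isomorphism. The condition holds under (\ref{weak}), and it fails for large transverse-traceless momenta on flat space. On $\mathbb R^2$, for $\alpha>0$, $\sigma>0$ and couplings in the region (\ref{region}), the data (\ref{airy}) admit no positive solution, however small $f$ is.
\end{result}

\noindent
Thus, the assumption of Ref.~\cite{BBD} cannot hold for all weak fields on the plane. In $2+1$ dimensions it becomes true on closed slices, once the global constraint has been separated as in (\ref{Theta}).

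\section{Unitarity}

Let $\mathcal M$ be the set of data $(g_{ij},\pi^{ij})$ covered by the previous sections. For closed slices it is the whole phase space in two cases: the $2+1$ theory with $\alpha>0$ and (\ref{region}), and the $3+1$ family of codimension at most four of Result 2. For the open set of Result 2, $\mathcal M$ is defined by $\sup|\Ric|<K$. For asymptotically flat slices we require in addition (\ref{criterion}); the data that violate it have no admissible lapse, and $\delta(\Theta)$ removes them from (\ref{Z}).

At every point of $\mathcal M$ the equation $\Theta=0$ has one root, and the Jacobian is invertible and positive. These are the properties that justify the identity
\begin{equation}
\delta(\Theta)\det\frac{\delta\Theta}{\delta N}=\delta(N-\hat N)\,,
\end{equation}
with no sum over copies and no signs. The integration on $N$ and $P_N$ replaces $H_0$ by the real, single-valued functional
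\begin{equation}
\Hred(g,\pi)=H_0[g,\pi,\hat N]=\max_{N\in\mathcal O}H_0[g,\pi,N]\,.
\label{Hred}
\end{equation}
On $\mathbb R^3$ we understand $H_0[N]=H_0[1]-F[N]-\ell(N-1)$, in agreement with (\ref{split}). We note that $\Hred\ge H_0[1]$, which is the Hamiltonian of the projectable theory. For instance, on a closed surface of Euler characteristic $\chi$, with $\lambda<1/2$ and $\alpha_1\ge0$, we have $\Hred\ge-4\pi\beta\chi$.

The constraint is covariant and its solution is unique, so $\hat N$ transforms as a scalar under spatial diffeomorphisms of the data (of compact support in the case of $\mathbb R^3$). Hence $\mathcal M$ is invariant and
\begin{equation}
\{\mathcal H_i,\Hred\}=0\,,\qquad\{\Omega,\Hred\}=0\,.
\end{equation}
We take $\Psi$ independent of $N$ and $P_N$, as is the case for the gauge used in the renormalization \cite{BBD,Renorm}. Then $\Psi$ and $\Omega$ commute with $P_N$. The $\Theta\Theta$ block of the inverse of the Dirac matrix vanishes because $\{P_N,P_N\}=0$, so $\{\Psi,\Omega\}_{\mathrm D}=\{\Psi,\Omega\}$. Thus, (\ref{Z}) is the BFV integral of a system with Hamiltonian $\Hred$ and only the first-class constraints $\mathcal H_i$.

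The remaining steps are those of Ref.~\cite{BBD}, and they rest on two standard results. The Fradkin--Vilkovisky theorem \cite{BFV} states that the BFV integral of a first-class system does not depend on $\Psi$. For a canonical gauge $\Phi^i(g,\pi)=0$, with $\{\Phi^i,\Phi^j\}=0$ and $\{\Phi^i,\mathcal H_j\}$ invertible, it gives
\begin{equation}
Z=\int_{\mathcal M}\mathcal Dg_{ij}\,\mathcal D\pi^{ij}\,\delta(\mathcal H_i)\,\delta(\Phi^i)\det\{\Phi^i,\mathcal H_j\}
\exp\Big[i\int dt\Big(\int d^dx\,\pi^{ij}\dot g_{ij}-\Hred\Big)\Big].
\end{equation}
Faddeev's theorem \cite{Faddeev} states that this measure is the canonical measure of the reduced phase space. In terms of its canonical coordinates $(q^*,p^*)$,
\begin{equation}
Z=\int\mathcal Dq^*\,\mathcal Dp^*\exp\Big[i\int dt\Big(\int d^dx\,p^*\dot q^*-\Hred(q^*,p^*)\Big)\Big]\,.
\label{unitary}
\end{equation}
This is an integral over the physical modes with measure 1 and a real Hamiltonian, which is the criterion of unitarity of Ref.~\cite{BBD}. For asymptotically flat slices its domain contains a full neighborhood of the vacuum, where the perturbative $S$ matrix is defined. For closed slices it gives the evolution in the time fixed by $\langle N\rangle=1$. The global constraint $\Hred=0$ is preserved by this evolution and is left as a condition on the states, as in the projectable theory.

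\section*{Conclusions}

We have solved the second-class constraint of the complete nonprojectable Ho\v{r}ava theory for open sets of couplings, and with it we have removed the assumption on the lapse from the proof of unitarity. In $2+1$ dimensions, for $\alpha>0$ and under the inequalities (\ref{region}), the result holds on every closed surface and on the whole phase space. Up to their boundary, these inequalities are also necessary for the Dirac brackets to be defined on the whole second-class surface. They involve the constants $\alpha_2$, $\alpha_3$ and $\alpha_4$, which do not enter the propagators, so they cannot be seen in the linearized theory.

In $3+1$ dimensions the result holds for an open set of $z=3$ potentials and metrics of bounded curvature, and for all metrics when the four couplings (\ref{four}) are adjusted. We have not determined the largest such set of potentials. For asymptotically flat slices the lapse exists exactly under condition (\ref{criterion}), which includes all weak fields.

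The form (\ref{unitary}) has the usual formal status of a functional integral. We have not constructed $\Hred$ as a self-adjoint operator, nor have we studied Gribov copies of the spatial diffeomorphisms. When $\mathcal M$ is not the whole phase space, it remains to be seen whether the evolution can reach its boundary. It would also be interesting to know whether the renormalization group flow preserves the region (\ref{region}).

\end{document}
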